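# Large $p_\perp$ Hadroproduction of Heavy Quarks: the Gluon Channels to All Orders near the Endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon-to-heavy-quark transitions entering hadroproduction at $p_\perp\gg m$ are studied at large Mellin moment $N$. The gluon fragmentation function is found to equal the heavy-quark one times a factor which is free of the soft scale $m/N$ and whose mass derivative exponentiates. The terms $\alpha_s^n\ln^{2n-1-k}N/N$, $k=0,1,2$, of its initial condition, so far known to two loops, are obtained in closed form for every $n$. The same is done for the matching coefficient $A_{Qg}$ of the heavy-quark density. The published three-loop logarithms of $A_{Qg}$ at this accuracy are reproduced without being used as input.

## 1 Introduction

The spectrum of heavy quarks at large transverse momentum contains powers of $\ln(p_\perp/m)$ which spoil fixed-order perturbation theory. Cacciari and Greco [1] resummed them at next-to-leading logarithmic (NLL) accuracy, using the perturbative fragmentation functions of Mele and Nason [2]. Their result was later matched to the massive calculation [3], and has now been extended to NNLO+NNLL [4]. The initial conditions of the fragmentation functions are known to two loops [5,6], as are all time-like threshold conditions [7]. The coefficient $A_{Qg}$, which generates the heavy-quark density from the gluon, is known to three loops [8].

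These initial conditions contain double logarithms of $1-z$, or of $N$, which the evolution equations do not resum. For the quark channel $D_Q^Q$ the resummation is well developed [9,10]. The gluon channels $D_g^Q$ and $A_{Qg}$, responsible for gluon splitting and flavour excitation, have to our knowledge been treated only at fixed order in this region. Ref. [8] notes that none of its large-$z$ terms had been predicted.

Here we resum both gluon channels. We derive an exponentiation formula valid at any logarithmic order. From it we obtain the three highest powers of $\ln N$ at each order in $\alpha_s$, which we call the three leading towers. The results are new from three loops onwards for $D_g^Q$, and from four loops onwards for $A_{Qg}$.

The closest earlier work concerns massless partons. Vogt [11] and Almasy, Soar, Lo Presti and Vogt [12] resummed off-diagonal splitting and coefficient functions by exploiting their structure in $d$ dimensions. We borrow this idea, and the resummed splitting functions that appear below are theirs. The description by momentum regions and soft-quark operators was developed in [13], and recently for off-diagonal deep-inelastic scattering and parton densities in [14]. Endpoint double logarithms in quarkonium fragmentation are treated in [15].

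Section 2 contains the factorization, obtained by expansion by regions, and the exponentiation that follows from it. Section 3 collects the fixed-order ingredients, solves the resulting equation and compares with existing calculations. Section 4 summarizes the results and their limits.

## 2 The fragmentation function approach at large $N$

Up to powers of $m/p_\perp$, the cross section is

$$d\sigma=\sum_{ijk}F_i\otimes F_j\otimes d\hat\sigma_{ij\to k}\otimes D_k^Q .\tag{1}$$

The kernels $d\hat\sigma$ are massless. The mass enters through $D_k^Q$ and through the coefficients $A_{ij}$ which match the densities $F_i$ across the threshold.

We use the pole mass and the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$, with $n_f$ flavours including $Q$. The coupling $a=\alpha_s/2\pi$ obeys

$$\frac{da}{d\ln\mu^2}=\beta=-\epsilon a-ba^2-\dots,\qquad b=\tfrac{11}{6}C_A-\tfrac23T_Fn_f .$$

Moments are taken with weight $z^{N-1}$, and $L=\ln N+\gamma_E$. We study the ratios

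$$r=N\,D_g^Q/D_Q^Q\quad\text{(time-like)},\qquad r=N\,A_{Qg}/A_{gg}\quad\text{(space-like)},\tag{2}$$

dropping terms that vanish as $N\to\infty$. Here $A_{Qg}$ refers to the quark alone, without the antiquark.

Each quark-gluon transition costs a factor $1/N$, and the diagonal anomalous dimensions are linear in $L$ [16]. The evolution equations therefore reduce to

$$\frac{dr}{d\ln\mu^2}=\Gamma r+p,\qquad \Gamma=-L\,\Delta(a)+B(a),\tag{3}$$

where $p(a,L)/N$ is the moment of the $g\to Q$ splitting function and

$$\Delta=2ca(1+Ka+\dots),\qquad B=\kappa a+\dots,\qquad K=\left(\tfrac{67}{18}-\zeta_2\right)C_A-\tfrac{10}{9}T_Fn_f .$$

In the time-like case $c=C_A-C_F$ and $\kappa=b-\frac32C_F$. Both change sign in the space-like case.

We first determine how the bare ratio depends on $N$, by expanding the operator definition of $D_g^Q$ by regions [17]. Take the observed quark at rest, let $n$ be the direction of the Wilson line, and write momenta as $(n\cdot k,\bar n\cdot k,k_\perp)$.

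The unobserved state has $n\cdot k=m(1-z)/z$, so each of its particles has $n\cdot k\lesssim m/N$. By flavour conservation one of them is a heavy antiquark. Its mass shell then requires $\bar n\cdot k\gtrsim mN$, and the pair has squared mass $s\gtrsim m^2N$. The regions are:

| Region | Momentum | Factor per loop |
|---|---|---|
| hard (virtual only) | $m(1,N,\sqrt N)$ | $(m^2N)^{-\epsilon}$ |
| central (virtual only) | $m(1,1,1)$ | $(m^2)^{-\epsilon}$ |
| recoil | $m(1/N,N,1)$ | $(m^2)^{-\epsilon}$ |
| soft | $m(1/N,1/N,1/N)$ | $(m^2/N^2)^{-\epsilon}$ |

Glauber exchanges of gluons or quarks, with momentum $m(1/N,1,1)$, do not form a separate region. The recoil sector, including the Wilson line, is entirely outgoing, so their $n\cdot k$ contour is not pinched (cf. [18]). Gluons with other scalings couple eikonally and give scaleless integrals.

Contracting the hard lines turns the gluon field into

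$$\int d\omega\;C(m\omega)\,\bar\chi\gamma_\perp T^a\psi(\omega).$$

Here $\chi$ is the gauge-invariant central quark field, the same one that defines $D_Q^Q$. The gauge-invariant recoil quark field $\psi(\omega)$ carries $\bar n\cdot k=\omega$. The coefficient $C$ is a massless one-scale quantity, and each of its loops gives a factor $(m\omega)^{-\epsilon}$.

This is the only leading operator. Flavour requires one fermion field in each sector, and any further field, transverse derivative or mass insertion costs at least $N^{-1/2}$. For the same reason the convolution has no divergence at $\omega\to0$. Such a divergence would have to cancel against a region with a central antiquark, and converting that antiquark into the recoiling one requires an operator with a second central field.

Soft gluons see only the total colour of the recoil sector. This is an antitriplet moving along $n$, exactly like the Wilson line of $D_Q^Q$. The central factor $Z$ and the soft factor $\mathcal S$ are therefore common to the two bare functions:

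$$D_g^Q=Z\,\mathcal S\,\frac1N\int d\omega\,d\omega'\,C(m\omega)\,C^*(m\omega')\,\Sigma(\omega,\omega'),\qquad D_Q^Q=Z\,\mathcal S\,\Sigma_0 .\tag{4}$$

Here $\Sigma$ and $\Sigma_0$ are the recoil matrix elements with and without the field $\psi$. Heavy-quark loops give $Z$ a rapidity divergence. It cancels against $\Sigma$ in the first formula and against $\Sigma_0$ in the second, so $\Sigma/\Sigma_0$ has none.

Boost invariance then allows $\Sigma/\Sigma_0$ to depend on $\omega$ and $N$ only through $\omega/(mN)$, and likewise for $\omega'$. After rescaling $\omega$ and $\omega'$, all remaining dependence on $N$ comes from the hard loops. With $a_m=a_0m^{-2\epsilon}$, where $a_0$ is the bare coupling in $\overline{\rm MS}$ normalization, we find

$$r^{\rm bare}=\sum_{i\ge1,\;j\ge0}d_{ij}(\epsilon)\,a_m^i\,\big(a_me^{-\epsilon L}\big)^j .\tag{5}$$

The soft scale has dropped out.

In the space-like case the central particle is the incoming gluon. The recoil sector is an octet, made of the antiquark and a fundamental Wilson line. The collinear poles of the external gluon cancel in the ratio, and the same steps give (5).

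We now derive the consequences of (5). Define

$$\bar r=r\big|_{\mu=m},\qquad \phi=-m^2\frac{\partial r}{\partial m^2}\Big|_{\mu=m}.$$

Both are functions of $a=a(m)$, $L$ and $\epsilon$, regular at $\epsilon=0$. Since $\Gamma$ and $p$ do not depend on $m$, the mass derivative obeys the homogeneous part of (3). For $\epsilon>0$ the coupling vanishes as $t=\ln(\mu^2/m^2)\to\infty$, and renormalized quantities tend to the bare ones. Hence

$$\phi=\phi^{\rm bare}\exp\Big[L\,\mathcal K(0)-\int_0^\infty B\,dt\Big],\qquad \mathcal K(t)=\int_t^\infty\Delta\,dt' .$$

As for the Sudakov form factor [19], introduce the finite exponent

$$E=\int_0^Ldt\,(L-t)\,\Delta(a(t))=L\,\mathcal K(0)-\int_0^L\mathcal K\,dt .\tag{6}$$

Then

$$\phi\,e^{-E}=\phi^{\rm bare}\exp\Big[\int_0^L\mathcal K\,dt-\int_0^\infty B\,dt\Big].\tag{7}$$

Because $\mathcal K(t)$ is a power series in $a_me^{-\epsilon t}$, the right-hand side again has the form (5). Its coefficient of $a^n$ is thus a polynomial of degree at most $n-1$ in

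$$X=(1-e^{-\epsilon L})/\epsilon=L+O(\epsilon).$$

The coefficients of this polynomial have no poles. Otherwise the highest pole would multiply a nonzero polynomial in $L$, while the left-hand side of (7) is finite. We conclude that

$$\boxed{\;\phi=T_F\,a\,e^{E}\,G,\qquad G=\sum_{i,j\ge0}G_{ij}(\epsilon)\,a^i(aX)^j\;}\tag{8}$$

with every $G_{ij}$ regular at $\epsilon=0$. All double logarithms of the mass derivative are contained in $e^E$.

Finally, $r$ depends on $\mu$ only through $a$ and $\mu/m$, so (3) at $\mu=m$ reads

$$p+(\Gamma-\beta\,\partial_a)\,\bar r=\phi .\tag{9}$$

Write $p=T_F\sum a^np_n$ and $\bar r=T_F\sum a^nr_n$. At order $a^n$, eq. (9) gives $p_n+n\epsilon\,r_n$ in terms of $\phi$ and lower orders. Since $p_n$ is independent of $\epsilon$ and $r_n$ is regular, both are uniquely determined. By induction, every term $\epsilon^iL^j$ of $r_n$ has $j-i\le2n-1$.

## 3 All-Order Evaluation

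Count $a\sim L^{-2}$ and $\epsilon\sim L^{-1}$. A term $\epsilon^la^i(aX)^j$ of $G$ is then of order $L^{-(l+2i+j)}$, and the three leading towers require only $l+2i+j\le2$. We shall find

$$G=1+\tfrac12\zeta_2\epsilon^2-(2\rho+\epsilon h)\,aX+w\,a+f\,(aX)^2+\dots\tag{10}$$

Four ingredients fix these coefficients.

*i) The lowest-order recoil integral.* With $s=(k_\perp^2+m^2)/(1-z)$ and $j$ hard loops, it is

$$N\int_0^1dz\,z^{N-1}\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty\frac{dk_\perp^2\,(k_\perp^2)^{-\epsilon}}{k_\perp^2+m^2}\,s^{-j\epsilon}\;\to\;\Big(\frac{e^{\gamma_E}}{m^2}\Big)^{(j+1)\epsilon}\Gamma\big((j+1)\epsilon\big)\,e^{-j\epsilon L},\tag{11}$$

multiplied by $T_Fa_0$. For $j=0$ this gives $G_{00}=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)$, which supplies the first two terms of (10).

*ii) The one-loop hard factor.* For a soft antiquark, the one-loop $g\to q\bar q$ splitting amplitude [20] in conventional dimensional regularization, divided by the tree amplitude, is

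$$\frac{a_0}{2}\,c_\Gamma(-s)^{-\epsilon}\Big[\frac{2c}{\epsilon^2}+\frac{2\kappa}{\epsilon}+h_0-\frac{C_A}{\epsilon^2}\Gamma(1+\epsilon)\Gamma(1-\epsilon)(1-z)^{-\epsilon}+O(\epsilon)\Big],$$

where $c_\Gamma=1-\frac12\zeta_2\epsilon^2+\dots$ and $h_0=\frac{76}{9}C_A-8C_F-\frac{20}{9}T_Fn_f$. The term with $(1-z)^{-\epsilon}$ belongs to the recoil region, and the rest is hard.

The space-like coefficient is the radiative jet function with an external gluon [21]. Its relative correction is $\frac12a_0s^{-\epsilon}c\,(2/\epsilon^2-1-\zeta_2)$. In both cases

$$\frac{|C|^2}{|C_{\rm tree}|^2}=1+a_0s^{-\epsilon}\Big[\frac{2c}{\epsilon^2}+\frac{2\rho}{\epsilon}+h-3c\zeta_2+O(\epsilon)\Big],$$

with

$$\rho=\kappa,\quad h=h_0-4c\zeta_2\quad\text{(time-like)};\qquad\rho=0,\quad h=c\,(2\zeta_2-1)\quad\text{(space-like)}.\tag{12}$$

By (11), the coefficient of $T_Fa^2e^{-\epsilon L}$ in $\phi^{\rm bare}$ is $2c/\epsilon^2+2\rho/\epsilon+h+c\zeta_2$. The exponential in (7) subtracts $2c/\epsilon^2+c\zeta_2$. What remains is the third term of (10).

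*iii) The two-loop splitting functions.* Inserting (10) in (9) gives $p_1=1$, $r_1=\frac12\zeta_2\epsilon$ and, within the three towers,

$$p_2=cL^2-2\rho L+w,$$

$$r_2=-\frac c6L^3+\frac\rho2L^2-\frac{h-c\zeta_2}{2}L+\epsilon\Big[\frac c{24}L^4-\frac\rho6L^3+\frac{h+c\zeta_2}{4}L^2\Big]+O(\epsilon^2).\tag{13}$$

The known kernels [22] have this form. In both cases their constant term is

$$w=h-2c\zeta_2+\left(\tfrac72-\zeta_2\right)C_F .\tag{14}$$

*iv) The three-loop splitting functions.* The next order of (9) gives

$$p_3=\frac{c^2}{6}L^4+c\Big(\frac\kappa6-\rho\Big)L^3+\Big[f+c(K+w-h)+c^2\zeta_2-\rho b-\frac{\rho\kappa}{2}\Big]L^2+O(L).$$

The large-$N$ limits of the known kernels [23] are collected in [12]. Their first two terms agree with these. Their $L^2$ coefficient is, in both cases,

$$cK+c^2\zeta_2+\left(\tfrac72-\zeta_2\right)cC_F+2\rho^2-\tfrac12\rho\kappa .$$

Therefore

$$f=2\rho^2+\rho b+2c^2\zeta_2 .\tag{15}$$

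We can now solve (9) to all orders. Introduce

$$y=2caL^2,\qquad u=\epsilon L,\qquad \lambda=\frac1{2cL},$$

and set $p=T_FaP$, $\phi=T_Fa\Phi$ and $\bar r=T_FaLR$. Expand $P=P_0+\lambda P_1+\lambda^2P_2+\dots$, and similarly $\Phi$ and $R$. Each power of $\lambda$ corresponds to one tower. Up to $O(\lambda^3)$, eq. (9) becomes

$$P(y)+(u+b\lambda y)\,\partial_y(yR)-(1-\kappa\lambda+2cK\lambda^2y)\,yR=\Phi(y,u).\tag{16}$$

With $\xi=y/u$, the terms containing $R$ have the integrating factor $W$ given by

$$\ln W=-\xi+\lambda\Big[(\kappa-b)\xi+\frac b2\xi^2\Big]-\lambda^2\Big[\frac{b^2}{3}\xi^3+\frac b2(\kappa-b)\xi^2+cKu\,\xi^2\Big].$$

Multiplied by $W$, they equal $\partial_y[(u+b\lambda y)\,W\,yR]$. At each order in $\lambda$ and $u$ the bracket is $e^{-\xi}$ times a polynomial vanishing at $\xi=0$. Hence, term by term,

$$\int_0^\infty d\xi\,W\,P=\int_0^\infty d\xi\,W\,\Phi .\tag{17}$$

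Let $\hat P(u)$ be obtained from $P(y)$ by the replacement $y^n\to n!\,u^n$, and let $\theta=u\,\partial_u$. On the left of (17), a factor $\xi^k$ acts on $\hat P$ as $(\theta+1)\cdots(\theta+k)$. That side is therefore $(1+\lambda W_1+\lambda^2W_2)\hat P$, with

$$W_1=(\theta+1)\Big(\kappa+\frac b2\theta\Big),$$

$$W_2=\Big[\frac{\kappa^2}{2}+\frac{\kappa b}{2}\theta+\frac{b^2}{24}\theta(3\theta+1)-cKu\Big](\theta+1)(\theta+2).$$

For the right-hand side put

$$\nu=e^{-u},\qquad q=\frac{u}{1-\nu},\qquad I_k=\int_0^uds\,(1-e^{-s})^k=u-\sum_{j=1}^k\frac{(1-\nu)^j}{j}.$$

One-loop running, $a(t)=ae^{-\epsilon t}/[1+ba(1-e^{-\epsilon t})/\epsilon]$, suffices at this accuracy. Eq. (6) then gives

$$E=\frac{\xi I_1}{u}-\lambda\frac{b\,\xi^2I_2}{2u}+\lambda^2\Big[\frac{b^2\xi^3I_3}{3u}+cK\xi^2(2I_1-I_2)\Big].$$

After the substitution $\xi=q\eta$ we have

$$\begin{aligned}\ln W+E={}&-\eta+\lambda\Big[(\kappa-b)q\eta+\frac b2\Big(q+\frac u2\Big)\eta^2\Big]\\&-\lambda^2\Big[\frac{b^2}{3}\Big(q^2+\frac{qu}{2}+\frac{u^2}{3}\Big)\eta^3+\frac b2(\kappa-b)q^2\eta^2+cK\Big(uq-\frac{u^2}{2}\Big)\eta^2\Big],\\ G={}&1-2\lambda\rho u\eta+\lambda^2\big[2c^2\zeta_2u^2-2chu^2\eta+2cw\,uq\eta+fu^2\eta^2\big].\end{aligned}$$

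The remaining integrals are $\int_0^\infty d\eta\,e^{-\eta}\eta^k=k!$, and (17) yields

$$\begin{aligned}\hat P_0&=q,\\ \hat P_1&=q\big[\kappa q+(\tfrac12b-2\rho)u\big]-W_1\hat P_0,\\ \hat P_2&=q\big[\kappa^2q^2+M_1uq+M_2u^2\big]-W_1\hat P_1-W_2\hat P_0,\end{aligned}\tag{18}$$

where

$$M_1=\tfrac12b^2+\tfrac32\kappa b-2\rho(2\kappa+b)+2c(w-K),$$

$$M_2=\tfrac1{12}b^2-\rho b+4\rho^2+c(K-2h)+6c^2\zeta_2 .$$

The $P_k$ follow from the replacement $u^n\to y^n/n!$. They are entire functions, because the $\hat P_k$ are analytic for $|u|<2\pi$. In particular $P_0=\mathcal B_0(-y)$, where $\mathcal B_0(x)=\sum_nB_nx^n/(n!)^2$ is the series of Bernoulli numbers introduced in [11].

It remains to set $u=0$ in (16). There

$$\Phi_0=e^{y/2},\qquad\Phi_1=-\Big(2\rho y+\frac b6y^2\Big)e^{y/2},$$

$$\Phi_2=\Big[2cwy+(f+cK)y^2+\Big(\frac{b^2}{12}+\frac{\rho b}{3}\Big)y^3+\frac{b^2}{72}y^4\Big]e^{y/2},$$

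and we obtain our main result:

$$\boxed{\;\begin{aligned}\bar r&=T_F\,aL\,\big[R_0+\lambda R_1+\lambda^2R_2+O(\lambda^3)\big],\\ R_0&=(P_0-\Phi_0)/y,\\ R_1&=(P_1-\Phi_1)/y+b\,\partial_y(yR_0)+\kappa R_0,\\ R_2&=(P_2-\Phi_2)/y+b\,\partial_y(yR_1)+\kappa R_1-2cKyR_0 .\end{aligned}\;}\tag{19}$$

The leading tower of the gluon initial condition, for example, is

$$D_g^Q(N,m)\simeq D_Q^Q(N,m)\,\frac{T_F}{2cNL}\Big[\mathcal B_0(-2caL^2)-e^{caL^2}\Big].$$

Expanding (19) returns (13) at $\epsilon=0$, followed by

$$r_3=-\frac{c^2}{12}L^5+\frac c{72}(4b+32\rho-\kappa)L^4-\frac{L^3}{18}\big[12\rho^2+4\rho b-\rho\kappa+c(4K+2w+3h)+9c^2\zeta_2\big]+O(L^2),$$

$$\begin{aligned}r_4={}&-\frac{23c^3}{1080}L^7+\frac{c^2}{2160}(93b+360\rho-19\kappa)L^6\\&-\frac{cL^5}{1440}\big[\kappa^2-9\kappa b+36b^2-80\rho\kappa+390\rho b+680\rho^2\\&\qquad\qquad+c(250K+100w+20h)+660c^2\zeta_2\big]+O(L^4).\end{aligned}$$

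To return to $z$ space, put $\ell=\ln(1-z)$. The moment of $\ell^k$ is $(-1)^k[L^k+\frac12k(k-1)\zeta_2L^{k-2}+\dots]/N$. Multiplying $\bar r/N$ by $D_Q^Q=1+2aC_F(-L^2+L+1-\zeta_2)+\dots$ [2], we find the three-loop initial condition for three colours at $\mu=m$:

$$\begin{aligned}D_g^Q\big|_{a^3}={}&-\frac{55}{216}\ell^5-\Big(\frac{1031}{864}-\frac{113}{1296}n_f\Big)\ell^4\\&+\Big(\frac{47}{1296}+\frac{955}{162}\zeta_2-\frac{431}{972}n_f+\frac5{108}n_f^2\Big)\ell^3+O(\ell^2).\end{aligned}\tag{20}$$

We next compare with existing calculations. No massive result beyond the lowest-order integral (11) was used to fix the constants in (10). In the time-like case (13) gives

$$D_g^Q\big|_{a^2}=T_F\Big[\frac c6\ell^3+\frac\kappa2\ell^2+\Big(\frac{38}{9}C_A-4C_F-\frac{10}{9}T_Fn_f-3c\zeta_2\Big)\ell\Big]+O(1).$$

This is the $z\to1$ limit of Mitov's result [6], including its heavy-quark loop terms. In the space-like case, the four-loop term of (18) agrees with the resummed splitting function of [12].

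A more demanding test is the $\epsilon^0$ term $a^{(3)}_{Qg}$ of the unrenormalized three-loop matrix element. Inverting (7), with $\rho=0$ and $a=a_m/(1-ba_m/\epsilon)$, gives to the required accuracy

$$\begin{aligned}\phi^{\rm bare}={}&T_Fa_m\exp\Big[-\frac{2ca_m(1-\nu)}{\epsilon^2}-\frac{ca_m^2(b+\epsilon K)(1-\nu^2)}{2\epsilon^3}\Big]\\&\times\Big\{1+\frac{\zeta_2\epsilon^2}{2}+a_m\Big[\frac{3C_F}{2\epsilon}+w-h(1-\nu)\Big]+\frac{fa_m^2(1-\nu)^2}{\epsilon^2}\Big\}.\end{aligned}$$

The $n$-loop term of $r^{\rm bare}$ is that of $\phi^{\rm bare}$ divided by $n\epsilon$. The coefficient of $T_Fa_m^3\epsilon^0$ in $r^{\rm bare}$ is therefore

$$-\frac{c^2}{6}L^5+c\Big(\frac b9+\frac{C_F}{24}\Big)L^4-\Big[c^2\zeta_2+\frac c9(2K+w+6h)\Big]L^3 .$$

Three steps convert this to the conventions of [8]:

- Multiplying by the bare $A_{gg}=1-2T_Fa_m/(3\epsilon)+\dots$ adds $-cT_FL^4/36$.
- Passing to the bare mass, $a_m\to a_m(1-3C_Fa_m)$, adds $cC_FL^3$.
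- Including the antiquark and expanding in $\alpha_s/4\pi$ gives an overall factor 16.

For three colours and $n_l=n_f-1$ light flavours the outcome is

$$a^{(3)}_{Qg}=\frac{100}{27}\ell^5+\frac{40n_l-665}{81}\ell^4+\Big(\frac{2080}{81}\zeta_2-\frac{9200}{243}+\frac{400}{243}n_l\Big)\ell^3+O(\ell^2).\tag{21}$$

The direct calculation, eq. (4.5) of [8], gives

$$3.703703704\,\ell^5+(-8.20987654+0.4938271605\,n_l)\,\ell^4+(4.380199906+1.646090535\,n_l)\,\ell^3 .$$

All five numbers agree with (21) to every digit quoted. The test includes diagrams with a second heavy-quark loop, and so it also probes the cancellation of rapidity logarithms used in deriving (5).

Finally we return to the cross section (1). The improved initial condition is

$$D_g^Q(N,m)=D_g^Q(N,m)\big|_{\text{through two loops}}+\frac1N\Big[D_Q^Q(N,m)\,\bar r-T_Fa^2r_2\Big],\tag{22}$$

with $r_2$ taken from (13) at $\epsilon=0$. Here $D_Q^Q$ is soft-resummed at least to NLL, with its one-loop constant [9]. Eq. (22) keeps the complete initial condition used at NNLO+NNLL [4] and adds the three towers at every higher order. The coefficient $A_{Qg}$ is improved in the same way, by adding the terms of $A_{gg}\bar r/N$ beyond three loops.

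At large $N$ the evolution to $\mu\sim p_\perp$ can also be written explicitly. Integrating the mass derivative from a mass equal to $\mu$ down to $m$ gives

$$D_g^Q(N,\mu)=\frac{D_Q^Q(N,\mu)}{N}\Big\{\bar r\big(a(\mu)\big)+\int_{m^2}^{\mu^2}\frac{dk^2}{k^2}\,\phi\big(a(k)\big)\exp\Big[\int_{k^2}^{\mu^2}\frac{dk'^2}{k'^2}\,\Gamma\big(a(k')\big)\Big]\Big\},\tag{23}$$

where $\phi=T_Fa\,e^E(1-2\rho aL+wa+fa^2L^2+\dots)$. This resums $\ln(p_\perp/m)$ and $\ln N$ together. No scale below $m$ occurs inside the braces, so the gluon channel has no Landau singularity at large $N$ beyond that of $D_Q^Q$.

## 4 Conclusions

We have extended the fragmentation function description of heavy-quark hadroproduction by resumming the endpoint logarithms of its two gluon channels. The recoiling antiquark introduces the scale $m\sqrt N$, while the soft scale $m/N$ cancels in the ratio to the diagonal channel. This leads to the exponentiation (8) and to the closed form (19) for three towers of $D_g^Q$ and $A_{Qg}$.

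The all-order input is the factorization (4), which we derived by expansion by regions and not by bounding individual graphs. The subsequent steps are algebraic, and the result reproduces independent two- and three-loop massive calculations.

The terms added to $D_g^Q$ lie beyond NNLL in $\ln(p_\perp/m)$, and they are the dominant ones in this channel as $N\to\infty$. They do not amount to a complete N$^3$LL cross section. At moderate $N$, lower towers and $1/N$ corrections may be comparable to them, and we have made no numerical study of collider spectra.

## References

[1] M. Cacciari and M. Greco, Nucl. Phys. B421 (1994) 530, hep-ph/9311260.

[2] B. Mele and P. Nason, Nucl. Phys. B361 (1991) 626.

[3] M. Cacciari, M. Greco and P. Nason, hep-ph/9803400.

[4] M. Czakon, T. Generet, A. Mitov and R. Poncelet, arXiv:2411.09684.

[5] K. Melnikov and A. Mitov, hep-ph/0404143.

[6] A. Mitov, hep-ph/0410205.

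[7] C. Biello, T. Generet and M. Niggetiedt, arXiv:2612.38700.

[8] J. Ablinger et al., Phys. Lett. B854 (2024) 138713, arXiv:2403.00513. For the conventions see I. Bierenbaum, J. Blümlein and S. Klein, arXiv:0904.3563.

[9] M. Cacciari and S. Catani, hep-ph/0107138.

[10] M. Neubert, arXiv:0706.2136; M. Fickinger, S. Fleming, C. Kim and E. Mereghetti, arXiv:1606.07737; M. Czakon, T. Generet, A. Mitov and R. Poncelet, arXiv:2210.06078.

[11] A. Vogt, arXiv:1005.1606.

[12] A. A. Almasy, G. Soar and A. Vogt, arXiv:1012.3352; A. A. Almasy, N. A. Lo Presti and A. Vogt, arXiv:1511.08612.

[13] I. Moult, I. W. Stewart, G. Vita and H. X. Zhu, arXiv:1910.14038; M. Beneke et al., arXiv:2008.04943.

[14] M. Beneke, M. Schnubel and R. Szafron, arXiv:2608.25502.

[15] H. S. Chung, U-R. Kim and J. Lee, arXiv:2602.12611; H. S. Chung, arXiv:2609.39029.

[16] G. P. Korchemsky, Mod. Phys. Lett. A4 (1989) 1257.

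[17] J. C. Collins and D. E. Soper, Nucl. Phys. B194 (1982) 445; M. Beneke and V. A. Smirnov, hep-ph/9711391.

[18] J. C. Collins and A. Metz, hep-ph/0408249.

[19] L. Magnea and G. Sterman, Phys. Rev. D42 (1990) 4222.

[20] Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, hep-ph/9903516; D. A. Kosower and P. Uwer, hep-ph/9903515.

[21] Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, arXiv:2112.00018.

[22] W. Furmanski and R. Petronzio, Phys. Lett. B97 (1980) 437.

[23] A. Vogt, S. Moch and J. A. M. Vermaseren, hep-ph/0404111; A. A. Almasy, S. Moch and A. Vogt, arXiv:1107.2263; H. Chen, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:2006.10534.
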